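\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremS}{Theorem S}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\mS}{\mathscr{S}}

\title[A short proof of the Andrews--Chern--Li identities]{Schur partitions and a short proof of the Andrews--Chern--Li identities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Andrews, Chern and Li used computer algebra to establish three triple sums of Andrews--Gordon type that count Schur partitions by size, number of parts and number of even parts. We prove all three at once and by hand. Removing the smallest part gives a three-term recurrence, and the sums satisfy this recurrence because of one symmetry and two shifts of a summation index.

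\smallskip
\noindent\textbf{Keywords.} Schur partitions, Alladi--Schur theorem, Andrews--Gordon type series, generating function.

\smallskip
\noindent\textbf{2020MSC.} 11P84, 05A17.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Schur partition} is a partition in which any two parts differ by at least $3$ and any two parts divisible by $3$ differ by at least $6$. The name comes from a theorem of 1926 \cite{Sch1926}.

\begin{theoremS}
There are as many Schur partitions of $n$ as partitions of $n$ into parts congruent to $\pm1$ modulo $6$.
\end{theoremS}

\noindent Alladi noticed that this common number also counts the partitions of $n$ into odd parts, each used at most twice. Andrews \cite{And2019} refined this Alladi--Schur theorem by bringing in the parity of the parts.

\begin{theoremA}
The partitions of $n$ into $m$ odd parts, each used at most twice, are equinumerous with the Schur partitions of $n$ that have $m$ parts when every even part is counted twice.
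\end{theoremA}

Several multiple series are known to generate Schur partitions; see Alladi and Gordon \cite{AG1995}, Andrews, Bringmann and Mahlburg \cite{ABM2015}, and Chern \cite{Che2022}. Kur\c{s}ung\"oz \cite{Kur2021} constructed a quadruple series that records the numbers of odd and even parts, and Alamoudi and Alladi \cite[Section 6]{AA2025} connected it with Theorem A. A bijective proof of Theorem A is due to Alamoudi \cite{Ala2024}. Our subject is a family of triple series found by Andrews, Chern and Li \cite{ACL2022}.

Write $\mS$ for the set of Schur partitions, including the empty one, and $\mS_S$ for those whose smallest part, if any, lies outside $S$. The size, the number of parts and the number of even parts of $\lambda$ are denoted by $|\lambda|$, $\sharp(\lambda)$ and $\sharp_{0,2}(\lambda)$. With $(A;q)_n:=\prod_{k=0}^{n-1}(1-Aq^k)$, put
\begin{equation}\label{eq:Phi}
\Phi(a,b,c):=\sum_{n_1,n_2,n_3\ge0}\frac{a^{n_1}b^{n_2}(-c)^{n_3}\,q^{Q(n_1,n_2,n_3)}}{(q^2;q^2)_{n_1}(q^2;q^2)_{n_2}(q^6;q^6)_{n_3}},
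\end{equation}
where
\[
Q(n_1,n_2,n_3):=4\binom{n_1}{2}+4\binom{n_2}{2}+18\binom{n_3}{2}+2n_1n_2+6n_2n_3+6n_3n_1.
\]
All series in this paper are formal. The following is \cite[Theorem 1.1]{ACL2022}.

\begin{theorem}[Andrews--Chern--Li]\label{th:main}
In $\mathbb{Z}[x,y][[q]]$,
\begin{align}
\sum_{\lambda\in\mS}x^{\sharp(\lambda)}y^{\sharp_{0,2}(\lambda)}q^{|\lambda|}&=\Phi(xq,\,xyq^2,\,x^2yq^9),\label{eq:main-1}\\
\sum_{\lambda\in\mS_{\{1\}}}x^{\sharp(\lambda)}y^{\sharp_{0,2}(\lambda)}q^{|\lambda|}&=\Phi(xq^3,\,xyq^2,\,x^2yq^9),\label{eq:main-2}\\
\sum_{\lambda\in\mS_{\{1,2,3\}}}x^{\sharp(\lambda)}y^{\sharp_{0,2}(\lambda)}q^{|\lambda|}&=\Phi(xq^5,\,xyq^4,\,x^2yq^{15}).\label{eq:main-3}
\end{align}
\end{theorem}

The case $y=x$ of \eqref{eq:main-1} leads to \cite[Corollary 1.2]{ACL2022}.

\begin{corollary}\label{coro:A}
Theorem A holds, as does its analytic form
\begin{equation}\label{eq:product}
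\Phi(xq,\,x^2q^2,\,x^3q^9)=\prod_{n\ge0}(1+xq^{2n+1}+x^2q^{4n+2}).
\end{equation}
\end{corollary}

The only earlier proof of Theorem \ref{th:main} known to us is the original one. It describes $\mS$ as a linked partition ideal of modulus $6$ with twelve blocks and derives a $3\times3$ system of $q$-difference equations. Computer algebra then produces recurrences of orders five and four for the coefficients on the two sides of \eqref{eq:main-1}, and a further recurrence for their difference. The identities \eqref{eq:main-2} and \eqref{eq:main-3} need computations of their own.

The proof given here treats the three identities together, and it uses neither a computer nor any summation formula. Its two tools are known. Sorting Schur partitions by their smallest part is classical; see, for example, Andrews \cite{And1968}. Checking a recurrence for a multiple sum by shifting one index at a time is the method of Chern \cite{Che2020}, and for $y=x$ such shifts are used in \cite[Section 7.1]{ACL2022} to prove \eqref{eq:product}. What we add is the use of the symmetry $\Phi(a,b,c)=\Phi(b,a,c)$ to exchange the roles of odd and even parts. This lets us raise the lower bound on the parts by $1$ at a time instead of $6$, and every relation to be checked then has just three terms.

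Section \ref{sec:rec} gives the recurrence for the partitions, and Section \ref{sec:sum} gives the recurrences for the series. We compare them in Section \ref{sec:proof}, which completes the proof of Theorem \ref{th:main}. Corollary \ref{coro:A} is deduced in Section \ref{sec:coro}, and Section \ref{sec:conclusion} has some closing remarks.

\section{A recurrence for Schur partitions}\label{sec:rec}

Give a part $m\ge1$ the weight
\[
z_m:=\begin{cases}xq^m&\text{if $m$ is odd},\\ xyq^m&\text{if $m$ is even}.\end{cases}
\]
Then $x^{\sharp(\lambda)}y^{\sharp_{0,2}(\lambda)}q^{|\lambda|}$ is the product of the weights of the parts of $\lambda$. For either parity of $m$,
\begin{equation}\label{eq:z}
z_{m+2}=q^2z_m\qquad\text{and}\qquad z_mz_{m+3}=x^2yq^{2m+3}.
\end{equation}
Let $F_m$ be the sum of $x^{\sharp(\lambda)}y^{\sharp_{0,2}(\lambda)}q^{|\lambda|}$ over those $\lambda\in\mS$ whose parts are all at least $m$. The left-hand sides in Theorem \ref{th:main} are $F_1$, $F_2$ and $F_4$.

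\begin{lemma}\label{le:F}
For $m\ge1$,
\begin{equation}\label{eq:F}
F_m=\begin{cases}F_{m+1}+z_mF_{m+3}&\text{if $3\nmid m$},\\ F_{m+1}+z_mF_{m+4}&\text{if $3\mid m$}.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The partitions that do not contain $m$ contribute $F_{m+1}$. In the others $m$ is the smallest part. Deleting it leaves an arbitrary Schur partition with parts at least $m+3$ if $3\nmid m$, and with parts at least $m+4$ if $3\mid m$.
\end{proof}

\section{Recurrences for the Andrews--Gordon type series}\label{sec:sum}

For positive integers $m$ and $t$, define
\[
H(m,t):=\Phi(z_m,\,z_{m+1},\,z_tz_{t+3})\in\mathbb{Z}[x,y][[q]].
\]

\begin{lemma}\label{le:H}
For $m,t\ge1$,
\begin{align}
H(m,t)&=H(m+1,t)+z_mH(m+3,t+3),\label{eq:H-1}\\
H(m,t)&=H(m,t+3)-z_tz_{t+3}H(m+6,t+9).\label{eq:H-2}
\end{align}
\end{lemma}

\begin{proof}
In $\Phi(a,b,c)-\Phi(aq^2,b,c)$, the summand of \eqref{eq:Phi} is multiplied by $1-q^{2n_1}$. This kills the terms with $n_1=0$ and cancels the last factor of $(q^2;q^2)_{n_1}$ in the others. Replacing $n_1$ by $n_1+1$ raises $Q$ by $4n_1+2n_2+6n_3$, so
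\begin{equation}\label{eq:shift-1}
\Phi(a,b,c)-\Phi(aq^2,b,c)=a\,\Phi(aq^4,bq^2,cq^6).
\end{equation}
In the same way, since replacing $n_3$ by $n_3+1$ raises $Q$ by $6n_1+6n_2+18n_3$,
\begin{equation}\label{eq:shift-2}
\Phi(a,b,c)-\Phi(a,b,cq^6)=-c\,\Phi(aq^6,bq^6,cq^{18}).
\end{equation}
Now take $(a,b,c)=(z_m,z_{m+1},z_tz_{t+3})$. By \eqref{eq:z}, multiplying $c$ by $q^6$ raises $t$ by $3$, while
\begin{gather*}
(aq^2,b)=(z_{m+2},z_{m+1}),\qquad (aq^4,bq^2)=(z_{m+4},z_{m+3}),\\
(aq^6,bq^6)=(z_{m+6},z_{m+7}).
\end{gather*}
Interchanging $n_1$ and $n_2$ in \eqref{eq:Phi} shows that $\Phi$ is symmetric in its first two arguments. Hence \eqref{eq:shift-1} becomes \eqref{eq:H-1}, and \eqref{eq:shift-2} becomes \eqref{eq:H-2}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $m^*$ be the least multiple of $3$ with $m^*\ge m$, and put $G_m:=H(m,m^*)$. We show that
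\begin{equation}\label{eq:F=G}
F_m=G_m\qquad\text{for all $m\ge1$}.
\end{equation}

First, $G_m$ satisfies the recurrence \eqref{eq:F}. If $3\nmid m$, then $(m+1)^*=m^*$ and $(m+3)^*=m^*+3$, so \eqref{eq:H-1} with $t=m^*$ reads $G_m=G_{m+1}+z_mG_{m+3}$. If $3\mid m$, then $G_m=H(m,m)$. Applying \eqref{eq:H-2} once and then \eqref{eq:H-1} twice, we get
\begin{align*}
G_m&=H(m,m+3)-z_mz_{m+3}H(m+6,m+9)\\
&=H(m+1,m+3)+z_m\big[H(m+3,m+6)-z_{m+3}H(m+6,m+9)\big]\\
&=H(m+1,m+3)+z_mH(m+4,m+6)\\
&=G_{m+1}+z_mG_{m+4}.
\end{align*}

Next, $F_m\equiv G_m\equiv1\pmod{q^m}$, because $q^m$ divides $z_r$ for every $r\ge m$. Fix $N\ge1$. Then $F_m\equiv G_m\pmod{q^N}$ for all $m\ge N$, and the common recurrence extends this to all $m\ge1$ by downward induction. Since $N$ is arbitrary, \eqref{eq:F=G} follows.

Finally, the cases $m=1,2,4$ of \eqref{eq:F=G} and the symmetry of $\Phi$ give
\[
F_1=\Phi(z_1,z_2,z_3z_6),\qquad F_2=\Phi(z_3,z_2,z_3z_6),\qquad F_4=\Phi(z_5,z_4,z_6z_9).
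\]
These are \eqref{eq:main-1}, \eqref{eq:main-2} and \eqref{eq:main-3}.\qed

\section{Proof of Corollary \ref{coro:A}}\label{sec:coro}

This section plays no part in the proof of Theorem \ref{th:main} and is included for completeness. By \eqref{eq:main-1} with $y=x$, Theorem A is the comparison of the coefficients of $x^mq^n$ in \eqref{eq:product}, so only \eqref{eq:product} needs proof. We use the $q$-binomial theorem and Euler's identity \cite[Theorem 2.1 and Corollary 2.2]{And1976}:
\begin{equation}\label{eq:classical}
\sum_{n\ge0}\frac{(A;q)_nw^n}{(q;q)_n}=\frac{(Aw;q)_\infty}{(w;q)_\infty},\qquad
\sum_{n\ge0}\frac{q^{\binom n2}w^n}{(q;q)_n}=(-w;q)_\infty.
\end{equation}

On power series in $x$ with coefficients in $\mathbb{C}[[q]][u]$, let $L$ be the linear map that replaces each $u^N$ by $q^{N^2}$. Put $\alpha=e^{\pi i/3}x$ and $\beta=e^{-\pi i/3}x$, so that $\alpha+\beta=x$, $\alpha\beta=x^2$ and $1+x^3u^3=(1+xu)(1-\alpha u)(1-\beta u)$. Since
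\[
Q(n_1,n_2,n_3)+n_1+2n_2+9n_3=(n_1+n_2+3n_3)^2+n_1(n_1-1)+n_2^2,
\]
the formulas \eqref{eq:classical}, the first with $A=0$, show that the left-hand side of \eqref{eq:product} is
\[
L\left[\frac{(-xu;q^2)_\infty(-x^2qu;q^2)_\infty}{(-x^3u^3;q^6)_\infty}\right]
=L\left[\frac{(-\alpha\beta qu;q^2)_\infty}{(\alpha u;q^2)_\infty(\beta u;q^2)_\infty}\right].
\]
The evaluation of the last expression is the key identity of Alladi and Gordon \cite{AG1993}, and we follow Alladi's argument in \cite[Section 2]{AA2025}. By \eqref{eq:classical}, the expression equals
\begin{align*}
\sum_{n,l\ge0}\frac{(-\beta q;q^2)_n\,\alpha^n\beta^lq^{(n+l)^2}}{(q^2;q^2)_n(q^2;q^2)_l}
&=\sum_{n\ge0}\frac{\alpha^nq^{n^2}}{(q^2;q^2)_n}(-\beta q;q^2)_n(-\beta q^{2n+1};q^2)_\infty\\
&=(-\alpha q;q^2)_\infty(-\beta q;q^2)_\infty,
\end{align*}
which is the right-hand side of \eqref{eq:product}.\qed

\section{Conclusion}\label{sec:conclusion}

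Formula \eqref{eq:F=G} covers every lower bound on the parts. For instance, $m=3$ gives the companion identity
\[
\sum_{\lambda\in\mS_{\{1,2\}}}x^{\sharp(\lambda)}y^{\sharp_{0,2}(\lambda)}q^{|\lambda|}=\Phi(xq^3,\,xyq^4,\,x^2yq^9).
\]
It also explains the exponents $(1,2,9)$, $(3,2,9)$ and $(5,4,15)$ in Theorem \ref{th:main}. They are the least available odd part, the least available even part, and the sum of the least forbidden pair of consecutive multiples of $3$ among the available parts.

The forbidden pairs account for the whole of the alternating summation. Indeed, \eqref{eq:shift-1} with $c=0$ shows that $\Phi(z_m,z_{m+1},0)$ satisfies the first line of \eqref{eq:F} for every $m$. By the downward induction of Section \ref{sec:proof}, the terms with $n_3=0$ therefore generate all partitions with parts at least $m$ and gaps at least $3$. The terms with $n_3\ge1$ remove exactly those that contain a forbidden pair.

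\begin{thebibliography}{99}

\bibitem{Ala2024}
Y. Alamoudi, A bijective proof of Andrews' refinement of the Alladi--Schur theorem, arXiv:2410.15630.

\bibitem{AA2025}
Y. Alamoudi and K. Alladi, Some $q$-hypergeometric identities associated with partition theorems of Lebesgue, Schur and Capparelli, arXiv:2502.04712.

\bibitem{AG1993}
K. Alladi and B. Gordon, Generalizations of Schur's partition theorem, \textit{Manuscripta Math.} \textbf{79} (1993), 113--126.

\bibitem{AG1995}
K. Alladi and B. Gordon, Schur's partition theorem, companions, refinements and generalizations, \textit{Trans. Amer. Math. Soc.} \textbf{347} (1995), 1591--1608.

\bibitem{And1968}
G. E. Andrews, On partition functions related to Schur's second partition theorem, \textit{Proc. Amer. Math. Soc.} \textbf{19} (1968), 441--444.

\bibitem{And1976}
G. E. Andrews, \textit{The Theory of Partitions}, Addison-Wesley, Reading, MA, 1976.

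\bibitem{And2019}
G. E. Andrews, A refinement of the Alladi--Schur theorem, in: \textit{Lattice Path Combinatorics and Applications}, Springer, Cham, 2019, 71--77.

\bibitem{ABM2015}
G. E. Andrews, K. Bringmann and K. Mahlburg, Double series representations for Schur's partition function and related identities, \textit{J. Combin. Theory Ser. A} \textbf{132} (2015), 102--119.

\bibitem{ACL2022}
G. E. Andrews, S. Chern and Z. Li, Linked partition ideals and the Alladi--Schur theorem, \textit{J. Combin. Theory Ser. A} \textbf{189} (2022), Paper No. 105614; arXiv:2110.13247.

\bibitem{Che2020}
S. Chern, Linked partition ideals, directed graphs and $q$-multi-summations, \textit{Electron. J. Combin.} \textbf{27} (2020), no. 3, Paper No. 3.33.

\bibitem{Che2022}
S. Chern, Linked partition ideals and Andrews--Gordon type series for Alladi and Gordon's extension of Schur's identity, \textit{Rocky Mountain J. Math.} \textbf{52} (2022).

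\bibitem{Kur2021}
K. Kur\c{s}ung\"oz, Andrews--Gordon type series for Schur's partition identity, \textit{Discrete Math.} \textbf{344} (2021); arXiv:1812.10039.

\bibitem{Sch1926}
I. Schur, Zur additiven Zahlentheorie, \textit{S.-B. Preuss. Akad. Wiss. Phys.-Math. Kl.} (1926), 488--495.

\end{thebibliography}

\end{document}
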